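# Non-linear completion of the linearized Schwarzschild solution on a quantized FLRW space-time in Yang-Mills matrix models

Claude

*Autonomous unpublished manuscript*

**Abstract**

We show that the linearized Schwarzschild mode on the covariant FLRW quantum space-time of Yang-Mills matrix models extends to an exact solution of the non-linear semi-classical matrix equations. The mass term, the cosmic expansion and all higher-spin components are retained, and no symmetry is assumed. For every smooth, compactly supported mass distribution we construct a series which converges at late times and solves the vacuum equations outside of the matter. For a ball of matter, convergence holds up to a constant factor throughout the late-time range where the frame is weakly perturbed. At finite $n$ we obtain Hermitian operators which solve the noncommutative equations to all orders in the late-time expansion.

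## 1 Introduction

The IKKT matrix model [1] with a mass term admits a solution $\mathcal M^{3,1}_n$ which describes a quantized $k=-1$ FLRW space-time [2], whose fluctuations form a higher-spin gauge theory [2,3]. Steinacker showed in [4] that a quasi-static scalar mode of this theory leads to the linearized Schwarzschild metric. That result holds at first order in the perturbation and in the semi-classical limit. Its extension to the non-linear and to the noncommutative equations was left open, and is the subject of the present paper.

The non-linear regime has since been studied in terms of the frame generated by the matrices [5]. Fredenhagen and Steinacker [6] found a static, spherically symmetric solution of the frame equations and discussed the corresponding matrices. Asano and Steinacker [7] obtained the general solution of this type. These solutions include strong fields, but they neglect the cosmic expansion and the mass term. Moreover, the general reconstruction of matrices from a frame is known only up to higher-spin terms [7,8], and the full higher-spin problem is stated as open in [7]. More recent work treats homogeneous deformations of the background [9], and linearized perturbations in the presence of the induced Einstein-Hilbert term [10]. We are not aware of an earlier solution for a localized mass on this background which satisfies the non-linear matrix equations without truncation, even semi-classically.

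Here we work directly with the matrix equations, and obtain two results.

- In the semi-classical theory, the mode of [4] is the leading term of a convergent series in $1/\sinh\eta$ which solves the vacuum equations exactly, in every spin sector. The mass distribution is arbitrary and may consist of several bodies. The precise statement is Result 1 in section 4.4.
- For every $n\geq0$, there are Hermitian operators with the same leading term which solve the commutator equations outside of the matter, up to a remainder smaller than any inverse power of the time. This is Result 2 in section 6.

Each order of the non-linearity generates higher spins, and the linearized operator contains a negative term which grows with the spin. The key point is that the spin grows at most linearly with the order $k$ in $1/\sinh\eta$, while the time derivatives contribute $+k^2$. The linearized operator is therefore positive on all the corrections which occur. Expansions in decaying exponentials are familiar from the Fuchsian analysis of cosmological solutions [11], and our treatment of the gauge condition follows the usual argument from general relativity.

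The results concern weak fields at late times, and they do not replace the strong-field analysis of [6,7]. We take from [2,4] only the definitions of the background and of the effective metric. The longer computations are given in the appendix.

## 2 Quantum FLRW space-time $\mathcal M^{3,1}_n$

Let $\mathcal M^{ab}$ be the generators of $\mathfrak{so}(4,2)$ in the doubleton representation $\mathcal H_n$. The background is defined by $X^a=r\mathcal M^{a5}$ and $T^\mu=R^{-1}\mathcal M^{\mu4}$. Greek indices run from 0 to 3 and are contracted with $\eta_{\mu\nu}=\mathrm{diag}(-1,1,1,1)$.

### 2.1 Semi-classical structure

In the semi-classical limit $[.,.]\sim i\{.,.\}$, we can set $r=R=1$ by rescaling the generators and the bracket. With the abbreviations
$$z=\sinh\eta,\qquad c=\cosh\eta,\qquad \alpha=z/c,\qquad N=z\partial_z=\alpha\,\partial_\eta ,$$
the constraints of [2,4] are solved by
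$$x^4=z,\qquad x^\mu=c\,u^\mu,\qquad t^\mu=c\,v^\mu,\qquad u\cdot u=-1,\quad v\cdot v=1,\quad u\cdot v=0 . \tag{2.1}$$
Thus $(u,v)$ is a point of the unit tangent bundle $S$ of the hyperboloid $H^3$. The brackets are
$$\begin{aligned}&\{t^\mu,x^\nu\}=z\,\eta^{\mu\nu},\qquad \{z,x^\mu\}=t^\mu,\qquad\{z,t^\mu\}=x^\mu,\\ &\{x^\mu,x^\nu\}=-\{t^\mu,t^\nu\}=z(u^\mu v^\nu-u^\nu v^\mu)+\epsilon^{\mu\nu\rho\sigma}u_\rho v_\sigma .\end{aligned}\tag{2.2}$$

Let $e_i^\mu$ be an orthonormal frame on $H^3$, oriented such that the last term equals $e_i^\mu e_j^\nu\epsilon_{ijl}v_l$. Let $\nabla_i$ be the covariant derivative along $H^3$ with $v$ parallel transported, and define
$$\ell=v\times\frac{\partial}{\partial v},\qquad D=v\cdot\nabla .$$
Then $\nabla_iv_j=0$ and $\ell_iv_j=-\epsilon_{ijl}v_l$, while the Cartesian components satisfy $\nabla_iu^\mu=e_i^\mu$ and $\nabla_iv^\mu=v_iu^\mu$. On functions,
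$$[\nabla_i,\nabla_j]=[\ell_i,\ell_j]=-\epsilon_{ijl}\,\ell_l,\qquad[\nabla_i,\ell_j]=0 . \tag{2.3}$$
The full Poisson bracket is
$$\begin{aligned}\{f,f'\}={}&\partial_zf\,Df'-Df\,\partial_zf'\\&+\frac1{c^2}\,v\cdot\big(\nabla f\times\nabla f'-\ell f\times\ell f'-z\,\ell f\times\nabla f'-z\,\nabla f\times\ell f'\big).\end{aligned}\tag{2.4}$$
Indeed both sides are bi-derivations. Both (2.2) and (2.4) give $\{z,u\}=v$, $\{z,v\}=u$ and
$$\{u^\mu,u^\nu\}=-\{v^\mu,v^\nu\}=\frac{\epsilon^{\mu\nu\rho\sigma}u_\rho v_\sigma}{c^2},\qquad \{v^\mu,u^\nu\}=\frac z{c^2}\big(\eta^{\mu\nu}+u^\mu u^\nu-v^\mu v^\nu\big).$$
In particular, the background acts through the vector fields
$$E_\mu:=\{t_\mu,\,.\,\}=e^i_\mu P_i-u_\mu\partial_\eta,\qquad P=\alpha\nabla+c^{-1}\ell . \tag{2.5}$$

### 2.2 Higher spin sectors and late-time series

The sector $\mathcal C^s$ is the eigenspace $\ell^2=-s(s+1)$, and $[\,.\,]_0$ denotes the average over $v$. The spin of a tensor will mean the highest $s$ which occurs in its components. It is not increased by $N,\nabla,\ell$ or $E_\mu$.

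We consider real tensor-valued series $f=\sum_kz^{-k}f_k(u,v)$ in two classes $\mathcal X\subset\mathcal Y$:
$$\mathcal Y:\quad k\ge2,\ \ \mathrm{spin}(f_k)\le k-1,\qquad\qquad \mathcal X:\quad k\ge5,\ \ \mathrm{spin}(f_k)\le k-2 . \tag{2.6}$$
Both are preserved by $E_\mu$. Every term in (2.4) contains exactly one explicit factor $v$, and raises the total order in $1/z$ by at least one. Therefore
$$\{\mathcal Y,\mathcal Y\}\subset\mathcal X . \tag{2.7}$$

## 3 Matrix model and fluctuation modes

The equations of motion of the model in [2,4] are $[Y^\mu,[Y_\mu,Y_\nu]]=3R^{-2}Y_\nu$, with all other matrices set to zero. Their semi-classical form is
$$\mathcal E_\nu[Y]:=-\{Y^\mu,\{Y_\mu,Y_\nu\}\}-3Y_\nu=0 , \tag{3.1}$$
which is solved by $Y=t$. For any $Y$, the Jacobi identity implies the Noether identity
$$\{Y^\nu,\mathcal E_\nu[Y]\}=0 . \tag{3.2}$$
For $Y=t+\mathcal A$ we have $\mathcal E[Y]=\mathcal E'\mathcal A+\mathcal N(\mathcal A)$, where
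$$\begin{aligned}(\mathcal E'\mathcal A)_\nu&=(L\mathcal A)_\nu+E_\nu(E\cdot\mathcal A),\\ (L\mathcal A)_\nu&=-E^\mu E_\mu\mathcal A_\nu+2[E_\mu,E_\nu]\mathcal A^\mu-3\mathcal A_\nu,\\ \mathcal N_\nu(\mathcal A)&=-E^\mu\{\mathcal A_\mu,\mathcal A_\nu\}-\big\{\mathcal A^\mu,\ E_\mu\mathcal A_\nu-E_\nu\mathcal A_\mu+\{\mathcal A_\mu,\mathcal A_\nu\}\big\}.\end{aligned}\tag{3.3}$$
The linear part of (3.2) reads $E\cdot\mathcal E'\mathcal A=0$.

### 3.1 The vector d'Alembertian

We decompose $\mathcal A=a\,u+b$ with $b$ tangential to $H^3$, and set
$$\Box=\partial_\eta^2+3\alpha\partial_\eta-P^2,\qquad \dot P=c^{-2}(\nabla-z\ell).$$
It is shown in appendix 8.1 that
$$\begin{aligned}L\mathcal A&=\big((\Box+3c^{-2})a+2\dot P\cdot b\big)\,u+(\Box+c^{-2}-2)\,b-2\,\ell\times b+2\dot Pa,\\ E\cdot\mathcal A&=(\partial_\eta+3\alpha)a+P\cdot b .\end{aligned}\tag{3.4}$$
At late times $E$ reduces to $E^0=\nabla-uN$, and the two components decouple:
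$$\boxed{\ L^0\mathcal A=\big((N^2+3N-\nabla^2)a\big)\,u+\big(N^2+3N-2-\nabla^2\big)b-2\,\ell\times b\ }\tag{3.5}$$

### 3.2 The quasi-static scalar mode

We need the mode of [4] beyond its leading late-time behavior. For a function $g$ on $H^3$, define
$$\boxed{\ \mathcal A_1=\frac z{c^3}\,v\,g-\frac{1+q}{zc}\,u\,Dg-\frac qc\,v\times\nabla g,\qquad q=\frac1{2c^2}+\frac{3\operatorname{arccot}z}{2z}\ }\tag{3.6}$$
We verify in appendix 8.2 that $\mathcal E'\mathcal A_1=0$ holds exactly wherever $\nabla^2g=0$. The coefficient functions are holomorphic for $|z|>1$, and
$$\mathcal A_1=z^{-2}\,(v\,g-u\,Dg)+O(z^{-3})\ \in\ \mathcal Y . \tag{3.7}$$
Up to normalization and a pure gauge term, this is the quasi-static ($\tau=-2$) limit of the mode $\mathcal A^{(-)}[D^+D\phi]$ in [4].

From now on, let $\varrho\neq0$ be a smooth function on $H^3$ with compact support $K$, and let $g$ be the square-integrable solution of
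$$-\nabla^2g=\varrho . \tag{3.8}$$
This exists and gains two Sobolev derivatives, since $-\nabla^2\ge1$ on $H^3$. The current $J_1:=\mathcal E'\mathcal A_1\in\mathcal Y$ is then supported over $K$, and satisfies $E\cdot J_1=0$.

## 4 The non-linear solution

We will construct $\mathcal B\in\mathcal X$ such that $Y=t+\mathcal A_1+\mathcal B$ solves (3.1) outside of $K$.

### 4.1 Norms

The size and the density of the source are measured by
$$\lambda=\min\big(1,\mathrm{vol}(K)^{1/3}\big),\qquad \bar\varrho=\lambda^{-3/2}\sum_{j=0}^5\lambda^j\,|\nabla^j\varrho|_2 , \tag{4.1}$$
where $|.|_2$ is the $L^2$ norm. In all norms, Lorentz indices are resolved along $(u,e_i)$ and the components are summed with positive signs. Let $\Lambda=(N^2-\nabla^2)^{1/2}$, which acts on $f_k$ as $(k^2-\nabla^2)^{1/2}$. For $z_0\ge2$ we define
$$\|f\|^2=\lambda^{-3}\sum_kz_0^{-2k-2}\Big(k^8|f_k|_2^2+\lambda^8|\Lambda^4f_k|_2^2\Big),\qquad\|f\|_\pm=\|\Lambda^{\pm1}f\| . \tag{4.2}$$
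The letter $C$ denotes constants independent of $z_0$, $\lambda$ and $\varrho$. Appendix 8.3 establishes the following properties for series in $\mathcal Y$.

**(a)** For $\partial=N,\nabla,\ell,E$ we have $\|\partial f\|\le C\|f\|_+$ and $\|\partial f\|_-\le C\|f\|$. For $\partial=E-E^0$ the same holds with $C/z_0$ in place of $C$.

**(b)** $\sup_{|z|=z_0}|f|\le Cz_0\|f\|$, and $\|z^{-1}ff'\|\le C\|f\|\,\|f'\|$. Additional factors of $v$ and $\alpha^{\pm1}$ only change the constant.

**(c)** If $f$ is supported over $K$, then $\|f\|_-\le C\lambda\|f\|$.

Together with (2.4), this gives
$$\|\{f,f'\}\|\le C\|f\|_+\|f'\|_+ . \tag{4.3}$$
Since $\mathcal A_1$ contains at most one derivative of $g$ and $J_1$ at most three, (3.8) and (4.1) give
$$\|\mathcal A_1\|_++\lambda\|J_1\|\le C\varepsilon,\qquad\varepsilon:=\bar\varrho/z_0^3 . \tag{4.4}$$

### 4.2 Inverting the linearized operator

The map $b\mapsto\ell\times b$ is the spin-orbit coupling of spin $s$ with spin 1. It is symmetric, with eigenvalues among $s,-1,-s-1$. At order $z^{-k}$ we therefore have $L^0=U_k-\nabla^2$, where $U_k$ is symmetric and commutes with $\nabla^2$ and $\ell^2$. On $\mathcal X$ we have $k\ge5$ and $s\le k-2$, so that
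$$k^2\ \ge\ U_k\ \ge\ k^2-3k-2-2(k-2)\ =\ k^2-5k+2\ \ge\ \tfrac2{25}k^2 . \tag{4.5}$$
Hence $L^0$ commutes with $\Lambda$ and satisfies $\frac2{25}\Lambda^2\le L^0\le\Lambda^2$, so it is invertible on $\mathcal X$.

By (3.3) and (a), we have $\|(L-L^0)f\|_-\le Cz_0^{-1}\|f\|_+$. If $z_0$ exceeds a universal constant, the Neumann series therefore provides an inverse of $L$ on $\mathcal X$, with
$$\boxed{\ \|L^{-1}f\|_+\le C\|f\|_-\ }\tag{4.6}$$

### 4.3 Conservation of the source

Due to (3.2), the source must be covariantly conserved on the deformed background. We must therefore correct $J_1$, without enlarging its support and without losing derivatives. This is achieved by writing brackets as divergences.

According to (2.4), $\{f,.\}=V^\eta\partial_\eta+V\cdot\nabla+W\cdot\ell$ with
$$V^\eta=-\frac{Df}c,\qquad V=v\,\partial_zf+\frac{v\times(\nabla f-z\ell f)}{c^2},\qquad W=-\frac{v\times(\ell f+z\nabla f)}{c^2}.$$
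Using (2.3) and $v\cdot\ell=0$, one finds
$$(\partial_\eta+3\alpha)V^\eta+\nabla\cdot V+\ell\cdot W=0 .$$
This expresses the invariance of the symplectic volume $c^3d\eta\,d\mathrm{vol}_S$. Moreover, $\partial_\eta+3\alpha$ has the inverse $\alpha^3(N+3)^{-1}\alpha^{-2}$ on $\mathcal X$. For $f,f'\in\mathcal Y$ we can thus define a vector $\Xi(f,f')=a\,u+b$ by
$$b=\alpha^{-1}Vf',\qquad a=V^\eta f'+(\partial_\eta+3\alpha)^{-1}\,\ell\cdot\big(Wf'-c^{-1}b\big). \tag{4.7}$$
It lies in $\mathcal X$ by the counting which led to (2.7). Then (3.4), (a) and (b) give
$$\boxed{\ E\cdot\Xi(f,f')=\{f,f'\},\qquad\|\Xi(f,f')\|\le C\|f\|_+\|f'\|\ }\tag{4.8}$$
The estimate uses that $(N+3)^{-1}\ell$ is bounded on $\mathcal X$, because $\sqrt{s(s+1)}\le2(k-3)$. If $f'$ is supported over $K$, then so is $\Xi(f,f')$.

Applying (4.8) to the last term in (3.3), and using (4.3) and (a), we see that $\mathcal N$ is the sum of a quadratic and a cubic map from $\mathcal Y$ to $\mathcal X$. Both are bounded as multilinear maps from $\|.\|_+$ to $\|.\|_-$.

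### 4.4 Construction of the solution

Let $\mathcal A=\mathcal A_1+\mathcal B$ and $J=J_1+j$, where $\mathcal B,j\in\mathcal X$ and $j$ is supported over $K$. Such pairs form a Banach space with the norm $\|\mathcal B\|_++\lambda\|j\|$. Consider the map $(\mathcal B,j)\mapsto(\mathcal B',j')$ defined by
$$j'=-\Xi(\mathcal A^\nu,J_\nu),\qquad \mathcal B'=L^{-1}\big(j'-\mathcal N(\mathcal A)\big). \tag{4.9}$$
Every term is at least quadratic in $(\mathcal A,J)$. For $\varepsilon\le1$, it follows from (c), (4.4), (4.6) and (4.8) that the ball of radius $\varepsilon$ is mapped into the ball of radius $C\varepsilon^2$, with Lipschitz constant $C\varepsilon$. If $\varepsilon$ is below a universal constant, there is thus a fixed point, and $\|\mathcal B\|_+\le C\varepsilon^2$.

At the fixed point, $j_k$ and $(U_k-\nabla^2)\mathcal B_k$ are determined by $g$ and by coefficients of lower order. By induction, all coefficients are smooth with square-integrable derivatives.

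**Gauge fixing.** It remains to recover the original equations. Set $\mathcal G=E\cdot\mathcal B\in\mathcal X$. At the fixed point, (3.3), (4.8) and (4.9) give
$$\mathcal E_\nu[Y]=J_\nu+E_\nu\mathcal G,\qquad \{Y^\nu,J_\nu\}=0 .$$
The Noether identity then implies $\{Y^\nu,E_\nu\mathcal G\}=0$. If $\mathcal G_k$ were the first non-vanishing coefficient of $\mathcal G$, it would satisfy
$$(k^2-3k-\nabla^2)\,\mathcal G_k=0,\qquad k\ge5 ,$$
which is impossible in $L^2(S)$. Hence $\mathcal G=0$, and $\mathcal E[Y]=J$ is supported over $K$.

**Convergence.** The norm $|\Lambda^5\mathcal B_k|_2=O(z_0^k)$ controls the Sobolev norm of order 5 on the five-dimensional space $S$, and hence the $C^2$ norm. For $z>z_0$ the series therefore converges together with two derivatives, uniformly on $S$, and it tends to zero at spatial infinity. The equation $\mathcal E[Y]=J$ then holds pointwise.

Finally, (a) and (b) bound $\mathcal B$ and its first derivatives on $|z|=z_0$ by $Cz_0\varepsilon^2=C\bar\varrho^{\,2}z_0^{-5}$. Applying the maximum principle in $1/z$ to $z^5\mathcal B$ and its derivatives, we arrive at the following statement.

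**Result 1.** *There is a universal constant $C$ with the following property. For every $\varrho$ as in (3.8) there is a real series $\mathcal B=\sum_{k\ge5}z^{-k}\mathcal B_k$ with smooth coefficients, which converges in $C^2$ for*
$$\sinh\eta>C\max\big(1,\bar\varrho^{1/3}\big), \tag{4.10}$$
*such that in this region*
$$\boxed{\ Y=t+\mathcal A_1+\mathcal B\quad\text{satisfies}\quad-\{Y^\mu,\{Y_\mu,Y_\nu\}\}=3Y_\nu\quad\text{for all }u\notin K\text{ and all }v .\ }$$
*The perturbation vanishes at spatial infinity, and*
$$|\mathcal B|+|N\mathcal B|+|\nabla\mathcal B|+|\ell\mathcal B|\le C\bar\varrho^{\,2}z^{-5}. \tag{4.11}$$

Every step commutes with the orientation-preserving isometries of $H^3$. In particular, $Y$ is $SO(3)$-covariant if $\varrho$ is spherically symmetric.

## 5 Effective metric and the Schwarzschild geometry

Following [4], the effective metric $G$ is defined by the kinetic term for functions $\phi(\eta,u)$. In the coordinates $(\eta,u)$, and relative to the volume form of $H^3$, this means
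$$\sqrt{|G|}\,G^{\mu\nu}\partial_\mu\phi\,\partial_\nu\phi=c^3\,\big[\{Y^\mu,\phi\}\{Y_\mu,\phi\}\big]_0 .$$
Using (2.4), (3.7), (4.11) and $D(vg-uDg)=u(g-D^2g)$, the frame of the exact solution is
$$\begin{aligned}\{Y,\phi\}={}&\alpha\nabla\phi-u\,\partial_\eta\phi+z^{-3}g\,(\nabla\phi-3vD\phi)\\&+z^{-3}u\,\big((D^2g-g)\,\partial_\eta\phi+3Dg\,D\phi-\nabla g\cdot\nabla\phi\big)+O(z^{-4})\end{aligned}\tag{5.1}$$
at fixed $\varrho$. Since $[v_iv_j]_0=\frac13\delta_{ij}$, its average outside of $K$ is
$$[\{Y,\phi\}]_0=\alpha\nabla\phi-(1+gz^{-3})\,u\,\partial_\eta\phi+O(z^{-4}).$$
The higher-spin part of (5.1) enters the metric only through its square, which is $O(z^{-6})$. Including the conformal factor, we obtain
$$\boxed{\ ds^2=-\Big(1-\frac g{z^3}\Big)z^3d\eta^2+\Big(1+\frac g{z^3}\Big)zc^2\,d\Sigma^2\ }\tag{5.2}$$
up to relative corrections $O(z^{-4})$, where $d\Sigma^2$ is the metric of $H^3$.

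For a spherical source with $\int\varrho=M$, the exterior potential at comoving distance $\chi$ is
$$g=\frac M{4\pi}\,\frac{e^{-\chi}}{\sinh\chi}.$$
Then (5.2) is the linearized Schwarzschild metric of [4], including the slow decrease of the effective mass. It is now the late-time form of an exact solution.

**A gauge-invariant check.** The scalar $I=Y\cdot Y+\frac12\{Y^\mu,Y^\nu\}\{Y_\mu,Y_\nu\}$ equals 2 on the background, and hence on its entire gauge orbit. For the present solution,
$$\begin{aligned}I-2&=2z\big(v\cdot\mathcal A-v\cdot N\mathcal A+u\cdot D\mathcal A\big)+O(z^{-2})\\&=\frac2z\big(2g+D^2g\big)+O(z^{-2}).\end{aligned}$$
Outside of $K$ the leading term averages to $4g/z$. The solution is therefore not pure gauge where $g\ne0$.

**Interpretation and range of validity.** Consider a ball of comoving radius $\chi_0\le1$ with a fixed density profile. Then $\bar\varrho\simeq M/\chi_0^3$, and at late times (4.10) requires $M/(z\chi_0)^3$ to be below a constant. On the other hand, (5.1) contains the spin 2 term
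$$z^{-3}D^2g=\frac M{4\pi z^3}\,\frac{\cosh\chi}{\sinh^3\chi}\,(3\cos^2\vartheta-1),$$
where $\vartheta$ is the angle between $v$ and the radial direction. At the surface of the ball this is again of order $M/(z\chi_0)^3$. Up to a constant factor, (4.10) thus covers the whole late-time range where the frame is weakly perturbed.

This condition is much stronger than smallness of the Newton potential, which must be of order $\chi_0^2$ or less at the surface. The restriction is already present in the linear mode, although it is invisible in the averaged metric. In particular, Result 1 does not describe the field near a star.

## 6 The noncommutative case

We now fix $n\ge0$ and rescale $Y$ by $R$. The background is then $\mathcal M^{\mu4}$, and $\mathcal E_\nu[Y]=[Y^\mu,[Y_\mu,Y_\nu]]-3Y_\nu$. We use the oscillator realization of $\mathcal H_n$, and the fact that late times are semi-classical even for small $n$, cf. [12].

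### 6.1 Symbols

On the Fock space of four oscillators, the $\mathcal M^{ab}$ are the Weyl quantizations of quadratic forms $m^{ab}$ on $\mathbb C^4$, with $m^{05}=\frac12|Z|^2$. They commute with the quantization $\hat Q$ of
$$Q=|Z_1|^2+|Z_2|^2-|Z_3|^2-|Z_4|^2 ,$$
and $\mathcal H_n$ is the eigenspace $\hat Q=n$. All symbols will be invariant under the $U(1)$ generated by $Q$. We write
$$h=Q/2,\qquad \zeta=m^{45},\qquad m^{\mu5}=\sqrt{\zeta^2+h^2}\,u^\mu,\qquad m^{\mu4}=\sqrt{\zeta^2+h^2}\,v^\mu .$$

The functions $(Q,\zeta,u,v)$ are analytic coordinates modulo $U(1)$ on the cone $\mathcal U=\{|Q|<\zeta\}$. Indeed, the null vectors $m^{\mu5}\pm m^{\mu4}$ determine the two Weyl spinors in $Z$ up to phases, and $\zeta+ih$ fixes the relative phase. For fixed $h>0$ we recover section 2, with $z=\zeta/h$ and $\{m^{\mu4},.\}=E^\mu$. At $h=0$ this vector field reduces to $E^0$, with $N=\zeta\partial_\zeta$.

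Consider formal sums of smooth homogeneous functions on $\mathcal U$ of decreasing degree, where $\zeta$ has degree 1. They form an algebra under the Moyal product $\star$, whose $j$-th term differentiates each factor $j$ times. Since $m^{\mu4}$ is quadratic, we have exactly
$$[m^{\mu4},f]_\star=iE^\mu f . \tag{6.1}$$

We work modulo the ideal generated by the central element $Q-n$. Any homogeneous $f$ can be written as $f|_{Q=0}+Qf'$, where $f'$ has one degree less. Furthermore
$$Qf'=Q\star f'-\Delta_Qf'\equiv nf'-\Delta_Qf',$$
where $\Delta_Q$ is a real second-order operator with constant coefficients. By iteration, every class has a normal form $\sum_k\zeta^{-k}f_k(u,v)$. This is unique, because the leading term of an element of the ideal is divisible by $Q$. All these operations are local in $u$ and $SO(3,1)$-covariant. We define $\mathcal X$ and $\mathcal Y$ by (2.6) for the normal forms.

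**Spin counting.** A symbol has spin at most $s$ if and only if it is a polynomial of degree at most $2s$ in $Z,\bar Z$, with coefficients depending on $(Q,\zeta,u)$. This holds because $m^{\mu4}$ is quadratic, while $Z$ and $\bar Z$ consist of doublets under the stabilizer of $u$.

By the chain rule, each derivative raises this polynomial degree by at most one. The $j$-th Moyal term thus lowers the degree of homogeneity by $j$, and adds at most $j$ to the sum of the spins. Hence the sum of spin and degree is subadditive under $\star$, and it is not increased by the reduction to normal form. It follows that $-i[\mathcal Y,\mathcal Y]_\star\subset\mathcal X$. By (6.1), $-i[m^{\mu4},.]_\star$ preserves both classes.

### 6.2 Solution to all orders

Expand (3.6) as $\sum_kz^{-k}\mathcal A_{1,k}$, and set
$$\tilde{\mathcal A}_1=\sum_{k\ge2}h^{k-2}\zeta^{-k}\mathcal A_{1,k}.$$
This converges on $\mathcal U$ and is homogeneous of degree $-2$. By (6.1) and section 3.2, it solves the linearized noncommutative equation outside of $K$ for $h>0$, and hence on $\mathcal U$ by analyticity in $h$. For $Y=m^{\mu4}+\tilde{\mathcal A}_1+\mathcal B$ with $\mathcal B\in\mathcal X$, we must therefore remove
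$$\mathcal E[Y]-\mathcal E'\tilde{\mathcal A}_1=\sum_{k\ge5}\zeta^{-k}\mathcal R_k\ \in\ \mathcal X$$
outside of $K$. By covariance, the $\mathcal R_k$ are square-integrable with all derivatives, provided the $\mathcal B_k$ are.

Suppose that $\mathcal R_l=0$ outside of $K$ for all $l<k$. We add $\zeta^{-k}(a\,u+b)\in\mathcal X$ to $\mathcal B$, where
$$b=-(U_k-\nabla^2)^{-1}\mathcal R_k^{\rm tan},\qquad a=\frac{\nabla\cdot b}{k-3},$$
and $\mathcal R_k^{\rm tan}$ is the part tangential to $H^3$. The inverse exists by (4.5). The correction has vanishing $E^0$-divergence, so by (3.5) it cancels $\mathcal R_k^{\rm tan}$, and it leaves lower orders unchanged.

The new $\mathcal R_k$ thus has the form $\sigma u$. Outside of $K$, the leading term of the identity $[Y^\nu,\mathcal E_\nu]_\star=0$ is $(3-k)\sigma=0$, so that $\mathcal R_k$ vanishes there. By induction we obtain a real series $\mathcal A=\sum_{k\ge2}\zeta^{-k}\mathcal A_k$, in normal form, such that
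$$\mathcal E_\nu[m^{\mu4}+\mathcal A]=\Phi_\nu\star(Q-n)\qquad\text{outside of }K \tag{6.2}$$
for some formal symbol $\Phi_\nu$.

### 6.3 Operators on $\mathcal H_n$

We use the standard calculus [13, Ch. IV] for the symbol classes $\Gamma^m$, defined by $|\partial^\beta f|\le C_\beta(1+|Z|)^{m-|\beta|}$. The following facts are needed.

- The Weyl quantizations preserve Schwartz space, and the Moyal series is the asymptotic expansion of their product.
- Every series of symbols with orders tending to $-\infty$ has an asymptotic sum.
- Real symbols of negative order give compact Hermitian operators, and symbols in $\bigcap_m\Gamma^m$ give operators with Schwartz kernel.

Let $\kappa$ be a smooth cutoff equal to 1 on $[-1,1]$ and supported in $[-2,2]$. Let $\psi_j$ be a locally finite partition of unity on $H^3$ with compact supports. Define $\hat{\mathcal A}$ as the quantization of
$$\sum_{j,k}\psi_j(u)\,\kappa(Q/\zeta)\,\kappa(R_{jk}/\zeta)\,\zeta^{-k}\mathcal A_k ,$$
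extended by zero to $\zeta\le0$. Each term tends to zero in $\Gamma^{1-2k}$ as $R_{jk}\to\infty$. We choose $R_{jk}$ such that its seminorms with $|\beta|\le j+k$ are below $2^{-j-k}$. The sum then converges in $\Gamma^{-3}$. Over each compact subset of $H^3$, it has the asymptotic expansion $\mathcal A$ on $\mathcal U$.

To localize outside of the matter, let $\psi\in C_c^\infty(H^3\setminus K)$, and let $\Pi_\psi$ be the quantization of $\psi(u)\kappa(4Q/\zeta)\kappa(1/\zeta)$, again for $\zeta>0$. Multiplying (6.2) by this symbol and summing asymptotically, we see that $\Pi_\psi\mathcal E_\nu[\hat Y]$ is a left multiple of $\hat Q-n$ plus an operator with Schwartz kernel. The first term vanishes on $\mathcal H_n$. This proves:

**Result 2.** *For every $n\ge0$ and every $\varrho$ as in (3.8), there are compact Hermitian operators $\hat{\mathcal A}^\mu$ on $\mathcal H_n$ with leading symbol $\zeta^{-2}(v^\mu g-u^\mu Dg)$, such that $\hat Y^\mu=\mathcal M^{\mu4}+\hat{\mathcal A}^\mu$ has the following property. The operator*
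$$\boxed{\ (X^0)^p\ \Pi_\psi\Big([\hat Y^\mu,[\hat Y_\mu,\hat Y_\nu]]-3\hat Y_\nu\Big)\,(X^0)^p\ }\tag{6.3}$$
*is bounded for every $p\in\mathbb N$ and every $\psi\in C_c^\infty(H^3\setminus K)$.*

The leading symbols are not lost upon restriction to $\mathcal H_n$. To see this, take an oscillator coherent state at $Z$, and let $Z\to\infty$ along a ray with $Q=0$. It is an approximate eigenvector of the above operators, with error $O(|Z|^{-1})$ relative to the order of the symbol. The squared norm of its projection to $\mathcal H_n$ is the probability that two independent Poisson variables with mean $|Z|^2/2$ differ by $n$, which is of order $|Z|^{-1}$. The normalized projections, which for $n=0$ are the states used in [12], therefore reproduce the leading symbols with relative error $O(|Z|^{-1/2})$.

## 7 Summary and conclusions

We have shown that the linearized Schwarzschild mode of [4], and its generalization to arbitrary compact mass distributions, extends to an exact solution of the semi-classical matrix equations. The infinite tower of higher spins produces no obstruction, and its contributions can be summed. The same positivity bound (4.5) also removes all noncommutative corrections at finite $n$, order by order.

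Several questions remain open. At finite $n$ we have not shown that the series converges, or that the remainder in (6.3) can be removed. The matter is represented by a covariantly conserved external current, which should eventually be derived from the fields of the model. The solution has not been continued to strong fields or to the Big Bounce, so that its relation to the geometries of [6,7] beyond the linear order is unknown. Finally, we have considered the classical model with mass term, without the induced Einstein-Hilbert term [10].

## 8 Appendix

### 8.1 The linearized operator

Applying (2.5) twice to a function gives
$$E_\mu E_\nu=e^i_\mu e^j_\nu\big(P_iP_j-\alpha\delta_{ij}\partial_\eta\big)+e^i_\mu u_\nu\big(\alpha P_i-P_i\partial_\eta\big)-u_\mu e^i_\nu\,\partial_\eta P_i+u_\mu u_\nu\partial_\eta^2 ,$$
whose trace is $-\Box$. From (2.3) and $\alpha^2+c^{-2}=1$ we have $[P_i,P_j]=-\epsilon_{ijl}\ell_l$. Moreover $[\partial_\eta,P]=\dot P=\nabla-\alpha P$. Hence
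$$[E_\mu,E_\nu]=-e^i_\mu e^j_\nu\,\epsilon_{ijl}\ell_l+\big(e^i_\mu u_\nu-u_\mu e^i_\nu\big)\nabla_i .$$
On the Cartesian components of $\mathcal A=a\,u+b$,
$$\nabla_i\mathcal A=(\nabla_ia+b_i)\,u+(\nabla_ib_j+a\,\delta_{ij})\,e_j ,$$
while $\ell$ acts only on $a$ and $b_j$. It follows that
$$\begin{aligned}-E^\mu E_\mu\mathcal A&=\big(\Box a-3\alpha^2a-2\alpha P\cdot b\big)u+\Box b-\alpha^2b-2\alpha Pa,\\ [E_\mu,E]\mathcal A^\mu&=(\nabla\cdot b+3a)\,u+\nabla a+b-\ell\times b .\end{aligned}$$
Inserting these into (3.3) gives the first line of (3.4). The second line follows directly from (2.5) and the formula for $\nabla_i\mathcal A$.

### 8.2 Evaluation of the quasi-static mode

Let $\nabla^2g=0$ and $w=v\times\nabla g=\ell Dg$. The Ricci curvature of $H^3$ is $-2$, so that $\nabla^2Dg=-2Dg$ and $\nabla^2w=-2w$. Using $\ell_iv_j=-\epsilon_{ijl}v_l$, one finds
$$\begin{gathered}P^2Dg=-2Dg,\qquad P^2(vg)=-\frac2{c^2}(vg+zw),\qquad P^2w=-2w-\frac{2z}{c^2}\nabla Dg,\\ \nabla\cdot(vg)=Dg,\qquad \ell\cdot w=-2Dg,\qquad \ell\cdot(vg)=\nabla\cdot w=0,\\ \ell\times(vg)=-2vg,\qquad\ell\times w=-w ,\end{gathered}$$
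where $vg$ and $w$ are viewed as tangent vectors. Consider the ansatz
$$\mathcal A=A(z)\,u\,Dg+B(z)\,vg+F(z)\,w .$$
Then $E\cdot\mathcal A=\big(\partial_\eta A+3\alpha A+\alpha B-2F/c\big)Dg$. By (3.4), $\mathcal E'\mathcal A$ is a combination of $vg$, $\nabla Dg$, $u\,Dg$ and $w$. The first three coefficients vanish, respectively, if
$$c^2B''+4zB'+\Big(2+\frac3{c^2}\Big)B=0,\qquad (z^2cA)'=-\frac{z^3}cB,\qquad 2(cF)'=c\Big(zB'-\frac B{c^2}-2A\Big),$$
where the prime denotes $\partial_z$.

The first equation is solved by $B=z/c^3$. For $A=-(1+q)/(zc)$ and $F=-q/c$, the other two both reduce to
$$(z+zq)'=z^4/c^4 ,$$
which holds for the function $q$ in (3.6). Thus $\mathcal E'\mathcal A=f(z)\,w$, where $f$ is independent of $g$. The identity $E\cdot\mathcal E'\mathcal A=-2c^{-1}f\,Dg=0$, applied to any non-constant harmonic $g$, shows that $f=0$.

### 8.3 Estimates

Let $f$ be a tensor on $S$ of spin at most $k$. Then $|\ell f|_2\le2k|f|_2$. By (2.3), the curvature $[\nabla_i,\nabla_j]$ acting on such tensors is covariantly constant with norm at most $Ck$. Reordering derivatives and integrating by parts gives
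$$\Big|\,|\nabla^jf|_2^2-\langle f,(-\nabla^2)^jf\rangle\Big|\le C_j\,k\,|\nabla^{j-1}f|_2^2 .$$
Here $\nabla^j$ is the $j$-fold covariant derivative, while $(-\nabla^2)^j$ is a power of the Laplacian. By induction,
$$|\Lambda^mf|_2\simeq\sum_{j\le m}k^{m-j}|\nabla^jf|_2 \tag{8.1}$$
for each integer $m\geq0$, with constants independent of $k$.

**Property (a).** By (8.1), $|\Lambda^m\partial f|_2\le C|\Lambda^{m+1}f|_2$ for $\partial=N,\nabla,\ell$ and $0\le m\le4$. The case $m=-1$ follows by duality. This proves (a) for these operators.

Multiplication by $z^{-l}$ shifts $k$ to $k+l$, and has norm at most $(1+l)^5z_0^{-l}$ in each of the norms (4.2). A fixed function holomorphic for $1<|z|\le\infty$ is therefore a bounded multiplier for $z_0\ge2$. Its norm is $O(1/z_0)$ if it vanishes at infinity. Applying this to $\alpha^{\pm1}-1$ and $1/c$ in (2.5) gives the statements on $E$ and $E-E^0$.

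**Property (b).** On the circle $z=z_0e^{i\theta}$, the series is a Fourier series and $N=-i\partial_\theta$. By (8.1) and Parseval's identity, $z_0\|f\|$ is equivalent to the Sobolev norm of order 4 on $S^1\times S$, where $H^3$ is rescaled to curvature radius $1/\lambda\ge1$.

These six-dimensional manifolds have bounded geometry, uniformly in $\lambda$. Since $4>6/2$, that Sobolev space embeds in $L^\infty$ and is an algebra, with uniform constants. Multiplication by $v_i$ is bounded on it. This gives (b).

**Property (c).** Since $\lambda^6\Lambda^6\le1+\lambda^8\Lambda^8$, it suffices to show $|\Lambda^{-1}f_k|_2\le C\lambda|f_k|_2$. For $\lambda=1$ this follows from $\Lambda\ge1$. For $\lambda<1$, Hölder's inequality and the Sobolev inequality on $H^3$ [14] give
$$|\varphi|_{L^2(K)}\le\mathrm{vol}(K)^{1/3}|\varphi|_{L^6}\le C\lambda|\nabla\varphi|_2\le C\lambda|\Lambda\varphi|_2 .$$
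This extends to tensors on $S$ by applying Kato's inequality to their $L^2$ norm along the fiber. The claim follows by duality.
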